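# Time-Optimal Bosonic State Preparation via Multiphoton Qubit-Oscillator Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast an oscillator state can be prepared with a bounded qubit drive and multiphoton Jaynes-Cummings interactions. The $n$-photon Law-Eberly ($n$LE) protocol takes a time linear in the Fock cutoff $L$, because it drives the qubit once per rung. We show that alternating one- and two-photon interactions prepares any state exactly in time $O(\sqrt L)$, with a single drive pulse and no symmetry assumption. For a Gottesman-Kitaev-Preskill benchmark with $L=76$, this lowers the preparation time from 388 ns to below 95 ns at unchanged coupling strengths. We then prove that the asymptotically optimal time is $2\sqrt L/g_1$, where $g_1$ is the one-photon coupling. With only a drive $\Omega$ and an $n$-photon interaction, the optimal time for $n$-fold symmetric states is $L/(n\Omega)$, a factor $\pi/2$ below $n$LE on Fock states and other states of higher symmetry. In both cases we give a lower bound for arbitrary controls and a protocol that attains it with vanishing error.

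## 1 Introduction

Bosonic codes store quantum information in superpositions of many Fock states of an oscillator. Examples include cat, binomial and Gottesman-Kitaev-Preskill (GKP) codes [1–3]. Their codewords are usually synthesized with an auxiliary qubit, which decoheres throughout the synthesis. It is therefore important to know the shortest preparation time that a given set of interactions allows.

The Law-Eberly (LE) protocol [4] alternates qubit rotations with Jaynes-Cummings (JC) pulses and has been demonstrated in trapped ions and superconducting circuits [5, 6]. Gorgichuk, Ayyash, Mariantoni and Ashhab [7] extended it to the $n$-photon JC ($n$JC) interaction. Their $n$LE protocol prepares a state supported on multiples of $n$ in $L/n$ steps. Their fine-tune-then-populate (FTP) protocol treats general states by adding the one-photon interaction and number-selective rotations. Both protocols need a drive pulse for every rung, so their worst-case duration is linear in $L$.

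Other work has used dressed-state driving [8], compiled JC sequences [9, 10] and a three-level ancilla [11]. Time-optimal paths have been studied for Fock, cat and GKP states [12, 13], and shallow Fock-state circuits are known for gate sets that contain displacements [14]. To our knowledge, none of these works gives a sublinear preparation time, or the optimal time, for the controls of Ref. [7].

In this paper, we obtain both. The $n$JC interaction conserves an excitation number, and the preparation time is set by the term that changes this number. A drive changes it at a fixed rate, whereas the one-photon interaction changes it at a rate that grows with the photon number. Replacing the drive by the one-photon interaction gives an exact protocol that is quadratically faster. We then remove a remaining factor of $\pi/2$ by transporting wave packets in small steps instead of full swaps.

Several ingredients have earlier sources. The inversion along a path of states is that of Law and Eberly; see also Refs. [15, 16]. Climbing the Fock ladder without a carrier pulse is familiar from alternating red and blue sidebands [17], although no blue sideband is available here. Our composite pulses rely on quantum signal processing [18, 19], which was applied to JC systems in Refs. [20, 21]. We also use the small-angle limit of a quantum walk [22], binary-tree amplitude loading [23] and exponential weights in the manner of Combes and Thomas [24].

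Section 2 defines the model and states the optimal times. Section 3 presents the exact protocol with examples. We derive the speed limit in Sec. 4 and attain it in Sec. 5. Section 6 discusses practical limitations, and Sec. 7 concludes. Two technical estimates are proved in the appendices.

## 2 Preliminaries

### 2.1 Control sets

We use the interaction-picture model of Ref. [7],

$$
\hat H(t)=\sum_m\left[g_m(t)\,\hat\sigma_+\hat a^m+g_m^*(t)\,\hat\sigma_-\hat a^{\dagger m}\right],\qquad |g_m(t)|\le g_m, \tag{1}
$$

where $m=0$ is the qubit drive and $g_0=\Omega$. The system starts in $|g,0\rangle$. A *pulse* switches on one term at full amplitude with a chosen constant phase. A pulse is inverted by shifting its phase by $\pi$. All our protocols are sequences of pulses.

We consider two control sets:

- **Set A** has $m\in\{0,n\}$ for a fixed $n\ge1$, as in $n$LE. Its targets lie in $\mathcal H_{0,n}=\mathrm{span}\{|jn\rangle\}$.
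- **Set B** has $m\in\{0,1,2\}$, as in two-photon FTP. Its targets are arbitrary.

The error of a protocol is the norm distance of its output from $|g\rangle|\psi\rangle$, up to a global phase. The infidelity is at most the square of this error.

### 2.2 Cells and links

In both sets we label the states as follows.

| | $k$ | $v_j$ $(j\ge0)$ | $u_j$ $(j>k)$ | $\omega_j$ | $\lambda_j$ |
|---|---|---|---|---|---|
| Set A | 0 | $\lvert g,jn\rangle$ | $\lvert e,(j-1)n\rangle$ | $g_n\sqrt{(jn)!/(jn-n)!}$ | $\Omega$ |
| Set B | 1 | $\lvert g,j\rangle$ | $\lvert e,j-2\rangle$ | $g_2\sqrt{j(j-1)}$ | $g_1\sqrt j$ |

*Cell* $j$ is spanned by $u_j$ and $v_j$, or by $v_j$ alone if $j\le k$. The highest-order interaction rotates each cell with $j>k$ at the Rabi frequency $\omega_j$.

*Link* $j\ge k$ is spanned by $v_j$ and $u_{j+1}$. The interaction of order $k$ rotates it at the frequency $\lambda_j$. In set B, the drive additionally couples $v_j$ to $u_{j+2}$.

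A target has the form $\sum_{j=0}^M c_jv_j$, so that $L=nM$ in set A and $L=M$ in set B.

### 2.3 Optimal preparation times

Extend $\lambda_j$ to real arguments and define

$$
s(x)=\int_0^x\frac{dx'}{\lambda(x')},\qquad S=s(M)=\begin{cases}M/\Omega&\text{(set A)},\\[2pt] 2\sqrt M/g_1&\text{(set B)}.\end{cases} \tag{2}
$$

Our main result is that $S$ is the asymptotically optimal preparation time. It has two parts.

**(i)** Every target $\sum_{j\le M}c_jv_j$ can be prepared with error $O(M^{-1/14})$ in a time

$$
T\le S\left[1+O\!\left(M^{-1/14}\log^2M\right)\right]. \tag{3}
$$

**(ii)** For fixed $p>0$, every control that places probability at least $p$ in the cells $j\ge M$ takes a time $T\ge S\,[1-O(M^{-1/4})]$.

Throughout, $n$ and the couplings are fixed. Implied constants never depend on $M$ or on the target.

## 3 Arbitrary State Preparation via Two Interaction Orders

In this section, we give an exact protocol for set B, bound its duration, and apply it to the codewords of Ref. [7].

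### 3.1 Protocol description

The one- and two-photon interactions join the states into a path,

$$
|g,1\rangle\overset{1}{\longleftrightarrow}|e,0\rangle\overset{2}{\longleftrightarrow}|g,2\rangle\overset{1}{\longleftrightarrow}|e,1\rangle\overset{2}{\longleftrightarrow}|g,3\rangle\overset{1}{\longleftrightarrow}\cdots, \tag{4}
$$

where each edge is labeled by its interaction order. The state $|g,0\rangle$ is dark to both interactions. We start from the target $\sum_{m=0}^Lc_m|g,m\rangle$, with $L\ge2$, and run backwards.

Suppose that the state vanishes beyond some edge of the path. Let $a$ and $b$ be the amplitudes at the lower and upper ends of this edge. A pulse of the edge's order, with a suitable phase and Rabi angle $\arctan|b/a|\le\pi/2$, removes $b$. Nothing moves further up, because the next edge belongs to the other interaction.

We use this step to clear $|g,L\rangle,|e,L-2\rangle,|g,L-1\rangle,\dots,|g,2\rangle$ in turn. One more 1JC pulse moves the amplitude of $|g,1\rangle$ into $|e,0\rangle$. The vacuum amplitude is still $c_0$, so a drive pulse of angle $\arccos|c_0|$ returns the system to $|g,0\rangle$.

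The inverse sequence prepares the target exactly. It consists of one drive pulse, $L-1$ one-photon pulses and $L-1$ two-photon pulses. It needs no number-selective rotation.

### 3.2 Time scaling

Adding the pulse durations gives

$$
T\le\frac{\arccos|c_0|}{\Omega}+\frac{\pi}{2g_1}\sum_{m=1}^{L-1}\frac1{\sqrt m}+\frac{\pi}{2g_2}\sum_{m=2}^{L}\frac1{\sqrt{m(m-1)}}. \tag{5}
$$

By convexity, the first sum is at most $\int_{1/2}^{L}x^{-1/2}dx$. For the second, set $x=\ln[m/(m-1)]\le\ln2$. Then $[m(m-1)]^{-1/2}=2\sinh(x/2)\le1.021\,x$. Hence

$$
T\le\frac{\pi}{2\Omega}+\frac{\pi}{g_1}\left(\sqrt L-\frac1{\sqrt2}\right)+1.021\,\frac{\pi}{2g_2}\ln L. \tag{6}
$$

The drive now contributes a constant instead of a term proportional to $L$.

The same argument applies to any two consecutive orders $n-1$ and $n$. The path is then $|g,n-1\rangle,|e,0\rangle,|g,n\rangle,|e,1\rangle,\dots$, and the states $|g,m\rangle$ with $m<n-1$ are dark. After the path has been cleared into $|e,0\rangle$, ordinary LE removes the remainder in $O(n)$ pulses. The total time is $O(1)+O(\sum_{m\le L}m^{-(n-1)/2})$. This is $O(\log L)$ for $n=3$ and is bounded in $L$ for $n\ge4$.

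### 3.3 Examples

We take the values used for the examples of Ref. [7]: $\Omega=g_2=2\pi\times25$ MHz and $g_1=2\pi\times100$ MHz. We also keep its cutoffs. The prepared states, and hence their fidelities, are therefore the same.

For a binomial state $c_0|0\rangle+c_L|L\rangle$, the sequence is explicit. The drive creates $|e,0\rangle$, and full swaps carry it along the path (4) to $|g,L\rangle$. The duration is the right side of Eq. (5) without the $m=1$ term. For the other states we quote the bound (6).

| Target | $L$ | LE [7] | 2LE [7] | This work |
|---|---|---|---|---|
| $(\lvert0\rangle+\lvert4\rangle)/\sqrt2$ | 4 | 47 ns | 26 ns | 22.3 ns |
| $(\lvert0\rangle+\sqrt3\lvert6\rangle)/2$ | 6 | 70 ns | 38 ns | 30.3 ns |
| Four-component cat, $\alpha=\sqrt2$ | 8 | 89 ns | 46 ns | $<42$ ns |
| Two-component cat, $\alpha=\sqrt2$ | 10 | 110 ns | 26 ns | $<46$ ns |
| GKP, $(\kappa,r,P)=(0.15,1,2)$ | 36 | 384 ns | 200 ns | $<74$ ns |
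| GKP, $(\kappa,r,P)=(0.15,1.5,3)$ | 76 | 797 ns | 388 ns | $<95$ ns |

The improvement over 2LE exceeds a factor of four for the larger GKP state. The bound does not improve on 2LE for the small two-component cat, whose 2LE drive angles are unusually small.

## 4 Speed Limit

We now prove part (ii). The controls may be simultaneous and arbitrarily modulated. We also allow any additional terms that preserve the cells, such as detunings, dispersive shifts and Kerr terms. The bound thus covers number-selective rotations.

Couplings between different cells grow at most as $\sqrt j$. In the frame of the cell-preserving terms, the Dyson series therefore converges on the initial state with all its moments, which justifies the differentiation below.

Let $\varphi_j$ be bounded and nondecreasing, with $\varphi_0=0$. Let $\hat E$ multiply cell $j$ by $e^{\varphi_j}$. The vector $\hat E\Psi(t)$ evolves under $\hat E\hat H\hat E^{-1}$, so its norm grows at a relative rate no larger than the norm of the anti-Hermitian part of this operator.

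Each term of Eq. (1) is a direct sum of two-level couplings. A coupling of strength $h$ between cells $j\le j'$ has an anti-Hermitian part of norm $|h|\sinh(\varphi_{j'}-\varphi_j)$. If the final probability in the cells $j\ge M$ is at least $p$, it follows that

$$
\sqrt p\,e^{\varphi_M}\le e^{\Gamma T},\qquad \Gamma=\sum_{\text{terms}}\ \sup_{\text{pairs}}\,|h|\sinh(\varphi_{j'}-\varphi_j), \tag{7}
$$

with each $h$ taken at its maximal amplitude.

In set A, take $\varphi_j=x\min(j,M)$ with $x=M^{-1/3}$. Then $\Gamma=\Omega\sinh x$. Using $x/\sinh x\ge1-x^2/6$, we obtain

$$
T\ge\frac1\Omega\left[M-M^{1/3}\left(\frac16+\frac12\ln\frac1p\right)\right]. \tag{8}
$$

In set B, let $J=\lceil\sqrt M\rceil$. Take $\varphi_{j+1}-\varphi_j=\operatorname{arsinh}(j^{-1/2})$ for $J\le j<M$, and zero otherwise. The 1JC term contributes at most $g_1$ to $\Gamma$. The drive contributes at most $\Omega\sinh(2\operatorname{arsinh}J^{-1/2})\le3\Omega M^{-1/4}$.

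Since $\operatorname{arsinh}z\ge z-z^3/6$ and $\sum_jj^{-3/2}<3$, we have $\varphi_M\ge2\sqrt M-2\sqrt J-\frac12$. Therefore

$$
T\ge\frac{2\sqrt M-2\sqrt J-\frac12-\frac12\ln(1/p)}{g_1+3\Omega M^{-1/4}}. \tag{9}
$$

Equations (8) and (9) prove part (ii). Neither depends on the highest-order coupling. In particular, no increase of $g_n$ can make set A sublinear in $L$. Equation (9) also shows that the bound (6) is asymptotically within a factor $\pi/2$ of optimal.

## 5 Attaining the Speed Limit

A full swap takes a time $\pi/(2\lambda_j)$ to cross a link, whereas the speed limit allows $1/\lambda_j$. In this section, we prove part (i) by moving broad wave packets at the higher speed. The packets distribute probability over short windows of cells. The detailed amplitudes are then built in all windows in parallel.

### 5.1 Scales and composite gates

Let $P=2^r$ satisfy $M^{1/7}\le P<2M^{1/7}$, and set

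$$
d=\frac SP,\qquad \delta t=\frac{d}{2MP}. \tag{10}
$$

A *window* is the set of cells $j\le2M$ for which $s(j)$ lies in a given interval of length $d$. Let $\ell$ be the smallest power of two with $\ell\ge d\lambda(2M)+1$. A window then has at most $\ell$ cells. We call $\ell\le j\le3M$ the working range, and we take $M$ to be large.

In both control sets, $S=\Theta(M/\lambda_M)$ and $\ell=\Theta(M/P)$. For $k<j\le3M$ and some constant $c>0$, we also have

$$
\omega_j\ge c\sqrt j\,\lambda_j,\qquad \omega_{j+1}-\omega_j\ge\frac{c\lambda_M}{\sqrt M},\qquad \lambda_\ell\ge\frac{c\lambda_M}{\sqrt P}. \tag{11}
$$

The middle inequality follows from $\omega_{j+1}/\omega_j\ge\sqrt{1+1/j}$ in set A, and from $\omega_{j+1}-\omega_j\ge g_2$ in set B.

Appendix A proves the following statement. Let $E_1,E_2,\ldots\subset[\Delta,b]$ be sets of Rabi frequencies at mutual distance at least $\Delta$, and let $U_i\in SU(2)$. Then a sequence of pulses of one interaction order, of duration

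$$
O\!\left(\frac1\Delta\log\frac{b}{\Delta\eta}\right), \tag{12}
$$

acts within $\eta$ of $U_i$ on every two-level pair whose frequency lies in $E_i$.

We set $\eta=M^{-3}$ and obtain three operations.

- A *cell gate* applies an independent element of $SU(2)$ to each cell of the working range. By Eq. (11), it takes a time $O(SM^{-1/2}\log M)$.
- A *uniform gate* applies one element of $SU(2)$ to all cells, or to all links, with indices from $i$ to $3M$. It takes $O(\omega_i^{-1}\log M)$ for cells and $O(\lambda_i^{-1}\log M)$ for links.
- A *shift* is the uniform link gate $v_j\to u_{j+1}$, $u_{j+1}\to-v_j$, followed by the uniform cell gate $u_j\to v_j$, $v_j\to-u_j$. It maps $v_j\to v_{j+1}$ and $u_j\to u_{j-1}$. It takes $O(\lambda_i^{-1}\log M)$ if the links involved have indices at least $i$.

We treat these gates as exact on their stated ranges and restore their errors in Sec. 5.5.

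### 5.2 Regrouping within windows

Consider disjoint windows in $[2\ell,2M]$, and two vectors supported on them that have equal norms in each window. We show that one vector can be mapped to the other, phases included, in a time

$$
O\!\left(SP^{-1/2}\log M\right). \tag{13}
$$

We call this operation *regrouping*.

First consider disjoint blocks of $2\ell$ consecutive cells in the working range. We concentrate the content of each block in one fixed cell, treating all blocks simultaneously.

1. Group the cells into adjacent pairs $(j,j+1)$. A cell gate brings the content of each pair to $av_j+bu_{j+1}$ with $a,b\ge0$.
2. Apply the uniform link gate $e^{i\pi\sigma_x/4}$, a diagonal cell gate acting as $e^{i\beta_j\sigma_z}$ on link $j$, and the inverse link gate. Here the Pauli matrices refer to the link. The product is a real rotation by an angle $\beta_j$, which we choose to empty $u_{j+1}$. The occupied cells are now two apart.
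3. Suppose that the occupied cells are $2q$ apart, and group them into consecutive pairs. A cell gate puts the lower member of each pair in $v$ and the upper member in $u$. After $q$ shifts, both are in the middle cell. The occupied cells are now $4q$ apart. Repeat this for $q=1,2,4,\dots,\ell/2$.

A last cell gate leaves a nonnegative multiple of one fixed $v_j$ in each block. No amplitude leaves its block. The procedure uses $\ell-1$ shifts, two uniform link gates and $O(\log M)$ cell gates, so Eq. (11) gives the duration (13). Applying it to one vector, followed by its inverse for another, connects any two vectors with equal block norms.

Finally, every window lies inside a block of one of the two families $[2i\ell,(2i+2)\ell)$ and $[(2i-1)\ell,(2i+1)\ell)$, with $i\ge1$. Using the first family, we replace the vector on the windows contained in its blocks and leave it unchanged elsewhere. Using the second family, we treat the remaining windows. Both passes preserve the block norms, which proves the claim.

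### 5.3 Transport at full speed

A *walk step* $\hat W$ begins with a single link pulse of duration $\delta t$. With $\theta_j=\lambda_j\delta t$, it acts as

$$
v_j\to\cos\theta_j\,v_j+\sin\theta_j\,u_{j+1},\qquad u_{j+1}\to-\sin\theta_j\,v_j+\cos\theta_j\,u_{j+1}. \tag{14}
$$

It ends with the uniform cell gate $-i\sigma_x$ on the working range, which exchanges $u_j$ and $v_j$. We omit the common phase $-i$.

For constant $\theta$, this walk has maximal group velocity $\sin\theta$ cells per step. Full swaps, $\theta=\pi/2$, thus move at a fraction $2/\pi$ of the speed limit, and small angles approach it.

Fix a smooth real function $f$ supported in $(0,\frac12)$ with $\int f^2=\frac12$. Let $\tau_j=\tan(\theta_j/2)$, and define

$$
F_y(x)=\frac1{\sqrt{d\,\lambda(x)}}\,f\!\left(\frac{s(x)-y}{d}\right),\qquad
\chi_y^\pm\propto\sum_j(\pm1)^jF_y(j)\left[(1\pm\tau_j)v_j+(1\mp\tau_{j-1})u_j\right]. \tag{15}
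$$

The packets $\chi_y^\pm$ are normalized and are supported where $y<s(j)<y+d/2$.

Let $D\ge d/2$ be a multiple of $\delta t$. Appendix B shows that

$$
\left\|\hat W^{D/\delta t}\chi_y^\pm-\chi_{y\pm D}^\pm\right\|=O\!\left(\frac{D}{PS}\right), \tag{16}
$$

provided the moving packet stays in $[2\ell,2M]$. The same pulses therefore move $\chi^+$ up and $\chi^-$ down at unit speed in the coordinate $s$.

### 5.4 Protocol description

In set B, we first apply one drive pulse and one 1JC pulse to create $c_0v_0+\sqrt{1-|c_0|^2}\,v_1$, up to a global phase. The drive is not used again, so $v_0$ remains unchanged. In both sets, it therefore suffices to map $v_k$ to a normalized target $\sum_{j=k}^Mc_jv_j$.

Let $\hat V$ be a product of $2\ell$ shifts, where shift $i=0,\dots,2\ell-1$ is designed for links from $k+i$ onward. Then $\hat Vv_j=v_{j+2\ell}$ for $k\le j\le M$. We apply $\hat V$, prepare the shifted target, and finally apply $\hat V^{-1}$.

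Put $y_0=s(2\ell)$. Since $s$ is subadditive, the shifted target lies in $y_0\le s\le y_0+S$. For large $M$, this range lies within the cells $[2\ell,2M]$.

For each level $i=0,\dots,r$, divide the range into $2^i$ equal intervals and place a window at the center of each. Assign to that window the probability of the shifted target in its interval. At level $r$ the windows tile the range. A cell on a boundary is assigned to the interval above it, except at the top of the range. The shifted target is prepared as follows.

1. The state $v_{k+2\ell}$ lies in the lowest level-$r$ window. Regroup it into $\chi^+_{y_0+d/2}$, and walk for $D=(S-d)/2$. The packet arrives in the level-0 window.
2. At level $i<r$, consider a window centered at $y$, and let $p_\pm$ be the probabilities assigned to its upper and lower children. Regroup its content into
$$\sqrt{p_+}\,\chi_y^++\sqrt{p_-}\,\chi_{y-d/2}^-.$$
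The two packets have disjoint supports inside the window, so its norm is preserved. Do this in all windows simultaneously, and walk for $D=S/2^{i+2}$. Each packet arrives in the corresponding child window.
3. At level $r$, every window has the correct norm. Regroup into the shifted target.

Each regrouping is designed for the nominal state, in which the packets have exactly the form (15). Deviations from that state evolve unitarily and are not amplified.

### 5.5 Time scaling and error

The link pulses of the walks take a total time

$$
\frac{S-d}{2}+\sum_{i=0}^{r-1}\frac{S}{2^{i+2}}=S-d. \tag{17}
$$

There are three other contributions.

- The walks contain at most $S/\delta t=2MP^2$ uniform cell gates. Equation (11) gives $\omega_\ell=\Omega_{\!*}(\lambda_M\sqrt M/P)$, where $\Omega_{\!*}$ denotes a lower bound up to a constant. These gates therefore take $O(SP^3M^{-1/2}\log M)$.
- The $r+2$ regroupings take $O(SP^{-1/2}\log^2M)$.
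- The operations $\hat V^{\pm1}$ take $O(s(2\ell)\log M)=O(SP^{-1/2}\log M)$. The two initial pulses in set B take $O(1)$.

Since $P=\Theta(M^{1/7})$, these terms add up to Eq. (3).

Each walk acts on at most $P$ packets, whose coefficients have absolute sum at most $\sqrt P$. By Eq. (16), it contributes an error $O(P^{-1/2}D/S)$. The values of $D$ sum to less than $S$, so the total is $O(P^{-1/2})$. There are $O(MP^2)$ composite gates, each with error at most $M^{-3}$. The overall error is thus $O(M^{-1/14})$, which proves part (i).

### 5.6 Consequences for codewords

Consider a family of cat states with a fixed number of components, or binomial states of increasing order. Their photon number concentrates around its mean $\bar n$. For any fixed required fidelity in $(0,1)$, we can apply part (i) with a cutoff slightly above $\bar n$ and part (ii) slightly below it. The minimum preparation time is therefore

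$$
T_{\min}=[1+o(1)]\,\frac{\bar n}{n\Omega}\quad\text{(set A)},\qquad T_{\min}=[1+o(1)]\,\frac{2\sqrt{\bar n}}{g_1}\quad\text{(set B)}, \tag{18}
$$

where in set A the states must lie in $\mathcal H_{0,n}$.

For broad distributions, such as those of GKP states, fix $\epsilon\in(0,1)$. Let $M$ be the smallest cutoff whose discarded tail has norm at most $\epsilon$. Fidelity $1-\epsilon^2-o(1)$ is then reached in time $[1+o(1)]S$.

Conversely, take any fixed $\epsilon'<\epsilon$. A state with fidelity $1-\epsilon'^2$ has norm at least $\sin(\arcsin\epsilon-\arcsin\epsilon')$ in the cells $j\ge M$. Preparing it requires a time $[1-o(1)]S$.

Finally, we compare with $n$LE under identical controls. For a target in $\mathcal H_{0,2n}$ with $c_M\ne0$, the $n$LE inversion occupies cells of one parity at each stage. The link to be cleared then has an empty lower end, so every drive pulse is a full flip, as observed in Ref. [7]. The same holds for any Fock state in $\mathcal H_{0,n}$.

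On these states, $n$LE takes at least $\pi M/(2\Omega)$, which asymptotically exceeds Eq. (3) by a factor $\pi/2$. The optimality of $n$LE suggested by the numerical searches of Ref. [7] therefore does not persist at large cutoffs when the pulse phases are free.

## 6 Practical Considerations

Our results concern the ideal model (1). We have not simulated decoherence, higher qubit levels or corrections to the rotating-wave approximation. The limits on the usable Fock cutoff discussed in Ref. [7] apply here as well.

The protocol of Sec. 3 requires access to both JC resonances. FTP makes the same assumption, but our protocol switches between them after every pulse. It also uses about twice as many pulses as 2LE.

For the GKP state with $L=76$, the pulse counts are 151 and 76. With a dead time $t_0$ per pulse, our protocol remains faster whenever $t_0<3.9$ ns. If the coupling amplitudes can be lowered so that every pulse lasts at least 1 ns, its duration stays below 246 ns.

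The gains in Sec. 3.3 refer to the weak-drive regime. With the stronger drive $\Omega=2\pi\times200$ MHz, also considered in Ref. [7], the advantage sets in at larger cutoffs.

The protocol of Sec. 5 serves to establish the optimal constant. Its error and overhead decay slowly, and we do not claim that it is competitive at currently accessible photon numbers. At those photon numbers, the exact protocol is the relevant one.

## 7 Conclusion and Outlook

We found the asymptotically optimal preparation time for both multiphoton control sets of Ref. [7]. It is $L/(n\Omega)$ with a drive and one $n$JC interaction, and $2\sqrt L/g_1$ when the one- and two-photon interactions are both available. In each case, the limit is set by the second-highest interaction order. A simple exact protocol comes within a factor $\pi/2$ of the second limit. It shortens the two GKP benchmarks by factors of more than 2.7 and 4.

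It remains open whether the optimal constants can be reached with zero error, and how large the subleading terms must be. Numerical optimization of small-angle walks at moderate cutoffs and an extension to several oscillators are also natural next steps.

## Appendices

### A Composite pulses

We use the following combination of Theorems 3 and 5 of Ref. [19]. Let $A$ be a real even polynomial of degree at most $2N$. Let $B$ be a real odd polynomial of degree at most $2N-1$. Suppose that $A(x)^2+(1-x^2)B(x)^2\le1$ on $[-1,1]$. Then there are phases $\phi_0,\dots,\phi_{2N}$ such that, for $0\le\theta\le\pi$,

$$
U(\theta)=e^{i\phi_0\sigma_z}\prod_{j=1}^{2N}\left(e^{i\theta\sigma_x}e^{i\phi_j\sigma_z}\right)
=A(\cos\theta)+i\sin\theta\,B(\cos\theta)\,\sigma_x+iC_y\sigma_y+iC_z\sigma_z, \tag{A1}
$$

with real functions $C_y$ and $C_z$.

We first implement $e^{i\alpha_i\sigma_x}$ on $E_i$, for prescribed angles $\alpha_i$. Use pulses of duration $t_1=\pi/(4b)$, so that a pair of frequency $\omega$ has $\theta=\omega t_1\le\pi/4$. Set $\gamma=t_1\Delta/3\le\pi/12$.

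Define a $\pi$-periodic function $h$. On $(-\pi/2,\pi/2]$, it equals $e^{\pm i\alpha_i}$ within distance $\gamma$ of $\pm t_1E_i$, and it equals 1 elsewhere. These neighborhoods are disjoint and avoid $[-\gamma,\gamma]$. Moreover, $|h|=1$ and $h(-\theta)=h(\theta)^*$.

Let $K(\theta)=T_N(\cos\theta/\cos\gamma)^2$, where $T_N$ is the Chebyshev polynomial. This kernel is even, nonnegative and $\pi$-periodic. It satisfies $K\le1$ for $\gamma\le|\theta|\le\pi/2$.

For $|\theta|\le\gamma/2$ we have $\cos\theta/\cos\gamma\ge\cosh(\gamma/2)$, and hence $K\ge e^{N\gamma}/4$. After normalization over a period, the weight of $K$ outside $[-\gamma,\gamma]$ is at most $4\pi e^{-N\gamma}/\gamma$.

Let $G$ be the convolution of $h$ with the normalized kernel, and put $\varepsilon=\eta^2/72$. For some $N=O(\gamma^{-1}\log[1/(\gamma\eta)])$, the function $G$ is within $\varepsilon$ of $e^{i\alpha_i}$ on $t_1E_i$ and within $\varepsilon$ of 1 at $\theta=0$.

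We have $|G|\le1$ and $G=\sum_{|m|\le N}a_me^{2im\theta}$ with real $a_m$. Thus $G=A(\cos\theta)+i\sin\theta\,B(\cos\theta)$, where $A$ and $B$ satisfy the hypotheses above. Equation (A1) then gives, on $t_1E_i$,

$$
\|U-e^{i\alpha_i\sigma_x}\|^2=2-2\,\mathrm{Re}\!\left(Ge^{-i\alpha_i}\right)\le2\varepsilon. \tag{A2}
$$

Commute all $z$ rotations in Eq. (A1) to the right. This writes $U(\theta)$ as a product of $2N$ phased pulses times the fixed rotation $U(0)$. That rotation is within $\sqrt{2\varepsilon}$ of the identity, so the pulses alone have error at most $2\sqrt{2\varepsilon}=\eta/3$.

A common offset of the pulse phases turns $x$ rotations into $y$ rotations. An $x$–$y$–$x$ Euler decomposition therefore gives arbitrary $U_i$ with error at most $\eta$. The total duration is $6Nt_1$, which proves Eq. (12).

### B Error of the walk

Write a state as $\sum_j(\alpha_jv_j+\beta_ju_j)$. One walk step gives

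$$
\alpha_j'=\sin\theta_{j-1}\,\alpha_{j-1}+\cos\theta_{j-1}\,\beta_j,\qquad
\beta_j'=\cos\theta_j\,\alpha_j-\sin\theta_j\,\beta_{j+1}. \tag{B1}
$$

Multiplying the amplitudes by $(-1)^j$ is equivalent to reversing the sign of every $\theta_j$. It therefore suffices to treat $\chi^+$; the calculation for $\chi^-$ follows by replacing $\delta t$ with $-\delta t$.

Before normalization, $\alpha_j=(1+\tau_j)F_j$ and $\beta_j=(1-\tau_{j-1})F_j$, where $F_j=F_y(j)$. For $\tau=\tan(\theta/2)$, we have the identities

$$
(1+\tau)\sin\theta+(1-\tau)\cos\theta=1+\tau,\qquad (1+\tau)\cos\theta-(1-\tau)\sin\theta=1-\tau .
$$

They turn Eq. (B1) into

$$
\begin{aligned}
\alpha_j'-\alpha_j&=-(\tau_j-\tau_{j-1})F_j-(1+\tau_{j-1})\sin\theta_{j-1}\,(F_j-F_{j-1}),\\
\beta_j'-\beta_j&=-(\tau_j-\tau_{j-1})F_j-(1-\tau_j)\sin\theta_j\,(F_{j+1}-F_j).
\end{aligned} \tag{B2}
$$

The packet spans at most $\ell$ cells and lies at $x\ge2\ell$, so $\lambda$ varies across it by a bounded factor. Let $w=d\lambda(x)$ at any point of its support. The packet then occupies $O(w)$ cells. Equations (10) and (11) give

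$$
w\le\ell\le x,\qquad \frac1w=O\!\left(\frac{P^{3/2}}{M}\right)=O(P^{-2}),\qquad \theta=O\!\left(\frac{w\,\delta t}{d}\right)=O(P^{-2}). \tag{B3}
$$

For $m\le2$, differentiating Eq. (15) and $\theta(x)=\lambda(x)\delta t$ gives

$$
\partial_x^mF=O(w^{-1/2-m}),\qquad \partial_y^mF=O(w^{-1/2}d^{-m}),\qquad \partial_x^m\theta=O(\theta w^{-m}).
$$

By Taylor's theorem, both lines of Eq. (B2) therefore equal

$$
-\theta\,\partial_xF-\tfrac12(\partial_x\theta)F+O\!\left(w^{-1/2}\,\frac{\delta t}{d}\left(\theta+\frac1w\right)\right). \tag{B4}
$$

The envelope satisfies the exact transport equation

$$
\partial_yF=-\lambda\,\partial_xF-\tfrac12(\partial_x\lambda)F,
$$

so the leading part of Eq. (B4) is $\delta t\,\partial_yF$. Replacing $y$ by $y+\delta t$ in the packet also changes both amplitudes by $\delta t\,\partial_yF$, with a remainder of the same order as in Eq. (B4).

Summing the squared remainders over $O(w)$ cells gives a one-step error $O(P^{-2}\delta t/d)$. Since $\hat W$ is unitary, the error after $D/\delta t$ steps is $O(P^{-2}D/d)=O(D/(PS))$.

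Finally, the unnormalized packet has squared norm $2\int F_y^2\,dx+O(\theta+1/w)=1+O(P^{-2})$. For $D\ge d/2$, the effect of normalization is absorbed in the same bound. This proves Eq. (16).
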